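\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\lcf}{\operatorname{lcf}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}

\title[Flexible ultrafilters and measurable cardinals]{Flexible ultrafilters from arbitrary sets of measurable cardinals, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malliaris and Shelah proved that if $\kappa$ is measurable and $\lambda\ge 2^\kappa$, then some flexible regular ultrafilter on $\lambda$ saturates no unstable theory. From finitely many measurable cardinals they also obtained finitely many alternations of symmetric cuts, and they asked whether infinitely many are possible. We weaken $\lambda\ge2^\kappa$ to $2^\lambda>2^\kappa$, and to $\lambda>\kappa$ when $\kappa$ is strongly compact. We answer their question by allowing an arbitrary set of measurable cardinals, keeping flexibility and all their other conclusions. Our ultrafilters, like theirs, are $P$-points over a good filter. We prove in ZFC that for such ultrafilters the measurable cardinal is necessary.
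\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminology}
Theories are complete and countable, and $I$ is a set of uncountable cardinality $\lambda$. A filter $F$ on $I$ is \emph{regular} if it contains a point-finite family $(X_\alpha)_{\alpha<\lambda}$. A set is \emph{$F$-null} if its complement is in $F$. A map $P:[\theta]^{<\omega}\to F$ is \emph{refinable} in $F$ if there are $Y_\alpha\in F$ with $\bigcap_{\alpha\in u}Y_\alpha\subseteq P(u)$ for all nonempty $u$. The filter is \emph{$\theta^+$-good} if every such map is refinable, and \emph{good} if it is $\lambda^+$-good.

Let $D$ be a regular ultrafilter on $I$.
\begin{itemize}
\item $D$ \emph{saturates} $T$ if $M^I/D$ is $\lambda^+$-saturated for all $M\models T$.
\item $D$ is \emph{flexible} (equivalently, $\lambda$-OK) if for every $f:I\to\omega$ that is nonstandard modulo $D$ there are $Y_\alpha\in D$ $(\alpha<\lambda)$ such that each $t$ lies in at most $f(t)$ of them.
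\item $D$ is \emph{$\theta^+$-good for equality} if, whenever $x_\alpha$ $(\alpha<\theta)$ are functions on $I$ that are pairwise distinct modulo $D$, there are $Y_\alpha\in D$ with $x_\alpha(t)\ne x_\beta(t)$ for all $\alpha\neq\beta$ and $t\in Y_\alpha\cap Y_\beta$. We omit $\theta^+$ when $\theta=\lambda$.
\item $\lcf(\aleph_0,D)$ is the coinitiality of the nonstandard part of $(\omega,<)^I/D$.
\item $\CC(D)$ is the set of pairs $(\theta_1,\theta_2)$ of infinite regular cardinals $\le\lambda$ such that $(\omega,<)^I/D$ has an unfilled $(\theta_1,\theta_2)$-cut.
\end{itemize}

\subsection{Previous results}
Addressing a problem of Dow \cite{Dow} on OK ultrafilters that are not good, Malliaris and Shelah proved the following.

\begin{enumerate}
\item[(I)] \cite[Theorem 6.4]{MS15} If $\kappa$ is measurable and $2^\kappa\le\lambda=\lambda^\kappa$, there is a flexible regular ultrafilter on $\lambda$ that saturates all stable theories and does not $(2^\kappa)^+$-saturate any unstable theory.
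\item[(II)] The final theorem of \cite{MS15} extends (I). Given a \emph{finite} set $S$ of measurable cardinals below $\lambda$ with minimum $\kappa$, it provides such an ultrafilter $D$ which is also $\kappa^+$-good, has $(\mu^+,\mu^+)\in\CC(D)$ for $\mu\in S$, and has $(\theta,\theta)\notin\CC(D)$ for weakly compact $\theta<\lambda$. The authors ask whether this theorem can be generalized ``to any number of alternations, not necessarily finite''.
\item[(III)] \cite{MS14} If $\kappa$ is measurable and $\lambda>\kappa$, there is a flexible regular ultrafilter on $\lambda$ that is not $\kappa^{++}$-good. This lowers the cardinal in (I), but with a weaker conclusion, which does not cover the random graph.
\end{enumerate}
From a supercompact cardinal they later built flexible ultrafilters that saturate exactly the simple theories \cite{MS16}. Golshani and Shelah \cite{GS} showed that under square and guessing principles a single ultrafilter creates many symmetric cuts. They also showed that an ultrafilter on $\kappa$ creates no symmetric cut at or above a strongly compact cardinal $\mu>\kappa$, so that source of cuts is not available in general. To our knowledge, these are the best previous results in the directions considered here.

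\subsection{New results}
We use the following strengthening of flexibility.

\begin{defn}
Let $\sigma$ be an uncountable cardinal. An ultrafilter $D$ on $I$ is \emph{$\sigma$-anchored} if it contains a regular good filter $F$ with this property: for every $\mathcal A\subseteq D$ with $|\mathcal A|<\sigma$ there is $Z\in D$ such that $Z\setminus A$ is $F$-null for all $A\in\mathcal A$. \emph{Anchored} means $\aleph_1$-anchored.
\end{defn}

Thus $D$ is anchored when it induces a $P$-point of $\PP(I)/F$. The quotient algebra is not required to be complete. The products $D_1\times E$ of \cite{MS15}, with $D_1$ regular and good and $E$ $\kappa$-complete, are $\kappa$-anchored: take for $F$ the sets all of whose sections lie in $D_1$. The flexible ultrafilters of \cite{MS14,MS16} come from countably complete ultrafilters on quotients by regular good filters, so they are anchored too.

For an infinite cardinal $\kappa$ put
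\[ \chi(\kappa)=\min\{\chi: 2^\chi>2^\kappa\}. \]
By K\"onig's theorem, $\kappa^+\le\chi(\kappa)\le\cf(2^\kappa)$.

\begin{mainthm}\label{A}
Let $S$ be any nonempty set of measurable cardinals below $\lambda$, and let $\kappa_0=\min S$. There is a regular ultrafilter $D$ on $\lambda$ with the following properties.
\begin{enumerate}
\item[(a)] $D$ is $\kappa_0$-anchored. Hence it is flexible and $\kappa_0^+$-good, $\lcf(\aleph_0,D)>\lambda$, and it saturates every stable theory.
\item[(b)] If $\Th(M)$ is unstable, then $M^\lambda/D$ is not $\chi(\kappa_0)^+$-saturated. Also, $D$ is not $\kappa_0^{++}$-good for equality.
\item[(c)] $(\kappa^+,\kappa^+)\in\CC(D)$ for every $\kappa\in S$.
\item[(d)] $(\theta,\theta)\notin\CC(D)$ for every weakly compact $\theta\le\lambda$.
\item[(e)] If $\mu$ is strongly compact and $\sup(S\cap\mu)<\mu$, then $(\theta,\theta)\notin\CC(D)$ for every regular $\theta\in[\mu,\lambda]$ with $S\cap[\mu,\theta)=\emptyset$.
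\end{enumerate}
\end{mainthm}

Theorem \ref{A} contains (I)--(III) and goes beyond them in two ways.

First, $D$ saturates exactly the stable theories as soon as $2^\lambda>2^{\kappa_0}$. For instance, if $2^{\kappa_0}<2^{\kappa_0^+}$, then every unstable theory omits a type over $\kappa_0^+$ parameters, however large $2^{\kappa_0}$ is. For a $\kappa_0^+$-good regular ultrafilter this is the least possible number.

Second, it answers the question in (II). Suppose $S=\{\kappa_\xi:\xi<\tau\}$ is enumerated increasingly and $\tau$ is any limit ordinal. Then $D$ has a symmetric cut at each $\kappa_\xi^+$ and none at $\kappa_{\xi+1}$, so it has $\tau$ alternations. By (e) the cuts can even be prescribed independently. If $K\subseteq\lambda$ is a set of strongly compact cardinals containing none of its limit points, and $\emptyset\ne S\subseteq K$, then
\[ \{\kappa\in K:(\kappa^+,\kappa^+)\in\CC(D)\}=S. \]

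For strongly compact $\kappa$ no cardinal arithmetic is needed in (I).

\begin{mainthm}\label{B}
If $\kappa$ is strongly compact and $\lambda>\kappa$, there is a $\kappa$-anchored ultrafilter $D$ on $\lambda$ such that $M^\lambda/D$ is not $\kappa^{++}$-saturated whenever $\Th(M)$ has the independence property.
\end{mainthm}

The random graph is minimum among the unstable theories in Keisler's order (see \cite[\S4]{MS15}), so this $D$ also saturates exactly the stable theories. Finally we prove a converse.

\begin{mainthm}\label{C}
Let $D$ be a $\sigma$-anchored ultrafilter on $\lambda$ and let $\theta\le\lambda$ be infinite. Suppose there is no measurable cardinal $\mu$ with $\sigma\le\mu<\theta$. Then $D$ is $\theta^+$-good for equality, and every $D$-ultrapower of a model of the theory of the random graph is $\theta^+$-saturated.
\end{mainthm}

\begin{maincor}\label{D}
\
\begin{enumerate}
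\item There is an anchored ultrafilter that does not saturate the random graph if and only if there is a measurable cardinal.
\item An uncountable cardinal $\kappa$ is measurable if and only if some $\kappa$-anchored ultrafilter on $\chi(\kappa)$ does not saturate the random graph.
\item Some anchored ultrafilter on $\lambda$ is not good for equality if and only if there is a measurable cardinal below $\lambda$.
\end{enumerate}
\end{maincor}

We do not decide whether ZFC alone yields a flexible ultrafilter that is not good. Our converse assumes that the ultrafilter is anchored, not merely flexible. It shows that a proof of (I) without measurable cardinals would need an ultrafilter of a different kind from those above.

\section{Preliminaries}

Besides standard facts on large cardinals, we use three published results.

\begin{fact}[{Malliaris--Shelah \cite[Theorem 8.1]{MS13}}]\label{exist}
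Let $B$ be a complete Boolean algebra with the $\lambda^+$-chain condition and $|B|\le2^\lambda$. There is a surjective homomorphism $h:\PP(I)\to B$ such that $h^{-1}(1)$ is a regular good filter.
\end{fact}

The theorem is stated there for excellent filters, which are shown in the same paper to be good.

\begin{fact}[{Shelah \cite[VI.5]{Sh}}]\label{stable}
Let $D$ be a regular ultrafilter on $\lambda$. If every infinite $D$-ultraproduct of finite sets has size $>\lambda$, then $D$ saturates every stable theory.
\end{fact}

\begin{fact}[{Shelah \cite[II.4]{Sh}}]\label{dichotomy}
An unstable theory has the independence property or the strict order property. In the latter case some formula defines a strict partial order on tuples with arbitrarily long finite chains.
\end{fact}

\begin{lemma}\label{lift}
Let $F$ be a regular good filter on $I$.
\begin{enumerate}
\item[(a)] Given at most $\lambda$ sets $W_\alpha\subseteq I$ with pairwise $F$-null intersections, there are pairwise disjoint $W'_\alpha\subseteq W_\alpha$ with $W_\alpha\setminus W'_\alpha$ $F$-null.
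\item[(b)] Let $\Sigma$ be a set of at most $\lambda$ formulas that is finitely satisfiable in $M$. Then its variables can be assigned functions $I\to M$ so that each formula of $\Sigma$ holds on a set in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $Y_\alpha\in F$ with $Y_\alpha\cap Y_\beta\subseteq I\setminus(W_\alpha\cap W_\beta)$ for $\alpha\ne\beta$, and put $W'_\alpha=W_\alpha\cap Y_\alpha$.

(b) Take a point-finite family $(X_\psi)_{\psi\in\Sigma}$ in $F$. At each $t$, satisfy the finitely many $\psi$ with $t\in X_\psi$.
\end{proof}

\begin{lemma}\label{anch}
Let $D$ be $\sigma$-anchored, where $\aleph_0<\sigma\le\lambda$. Then $D$ is regular, flexible and $\sigma^+$-good, $\lcf(\aleph_0,D)>\lambda$, and $D$ saturates every stable theory.
\end{lemma}

\begin{proof}
Let $F$ be a witness. Since $F\subseteq D$, $D$ is regular. We first show:
\begin{quote}
$(*)$ If $\theta\le\lambda$ and $P:[\theta]^{<\omega}\to D$ takes fewer than $\sigma$ values on each set $\{u:\max u=\beta\}$, then $P$ is refinable in $D$.
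\end{quote}
Choose $Z_\beta\in D$ with $Z_\beta\setminus P(u)$ $F$-null whenever $\max u=\beta$. The map $u\mapsto P(u)\cup(I\setminus Z_{\max u})$ takes values in $F$, so it is refined by some sets $Y_\alpha\in F$. The sets $Y_\alpha\cap Z_\alpha$ refine $P$.

Taking $\theta=\sigma$ gives $\sigma^+$-goodness. Taking $P(u)=\{t:f(t)\ge|u|\}$ gives flexibility.

Now let at most $\lambda$ nonstandard functions be given. List them, with repetitions, as $f_\beta$ $(\omega\le\beta<\lambda)$, and put $f_n=f_\omega$ for $n<\omega$. Let $(Y_\beta)$ refine $P(u)=\{t:f_{\max u}(t)\ge|u|\}$. Then $g(t)=|\{n<\omega:t\in Y_n\}|$ is at most $f_\omega(t)$, and $g$ is nonstandard. Moreover $g<f_\beta$ on $Y_\beta$ for every $\beta\ge\omega$. So $\lcf(\aleph_0,D)>\lambda$. In particular every nonstandard integer has more than $\lambda$ predecessors, and Fact \ref{stable} applies.
\end{proof}

\section{The construction}\label{constr}

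The proof of (II) uses a finite product of measures. We replace it by a complete Boolean algebra that carries all the measures at once. The idea is suggested by the fact that Prikry-type algebras represent infinite iterated ultrapowers as single Boolean ultrapowers; see Fuchs and Hamkins \cite{FH}. We use a direct topological version, a variant of the familiar ultrafilter topologies on trees of finite sequences. It needs no assumption on $S$.

For each $\kappa\in S$ fix a normal measure $E_\kappa$ on $\kappa$. Write $\forall^\kappa i\,\psi(i)$ for $\{i<\kappa:\psi(i)\}\in E_\kappa$. For distinct $\kappa,\mu\in S$,
\begin{equation}\label{fubini}
\forall^\kappa i\,\forall^\mu j\ \psi(i,j)\iff\forall^\mu j\,\forall^\kappa i\ \psi(i,j).
\end{equation}
Indeed, if $\kappa<\mu$ then $2^\kappa<\mu$, so the set $\{i:\psi(i,j)\}$ is the same for $E_\mu$-almost all $j$.

Let $X$ be the set of finite functions $x$ with $\dom x\subseteq S$ and $x(\kappa)<\kappa$ for all $\kappa\in\dom x$. Then $|X|\le\lambda$. For $\kappa\in S\setminus\dom x$ and $i<\kappa$ put $x[\kappa,i]=x\cup\{(\kappa,i)\}$. Call $O\subseteq X$ \emph{open} if
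\[ \forall^\kappa i\ \ x[\kappa,i]\in O\qquad\text{for all $x\in O$ and $\kappa\in S\setminus\dom x$.} \]
This is a topology in which any intersection of fewer than $\kappa_0$ open sets is open. A set $C$ is closed exactly when it contains every $x$ such that $\forall^\kappa i\ x[\kappa,i]\in C$ for some $\kappa\in S\setminus\dom x$.

\begin{lemma}\label{ED}
The closure of an open set is open. Consequently $\overline O\cap\overline{O'}=\overline{O\cap O'}$ for open $O,O'$.
\end{lemma}

\begin{proof}
Let $O$ be open, let $C=\overline O$, and put
\[ C'=\{x\in C:\ \forall^\mu j\ x[\mu,j]\in C\text{ for every }\mu\in S\setminus\dom x\}. \]
Then $O\subseteq C'\subseteq C$. It suffices to show that $C'$ is closed, for then $C'=C$, which says that $C$ is open.

Suppose $\forall^\kappa i\ x[\kappa,i]\in C'$. Then $x\in C$, and the requirement for $\mu=\kappa$ holds. For any other $\mu\in S\setminus\dom x$ we have $\forall^\kappa i\,\forall^\mu j\ x[\kappa,i][\mu,j]\in C$. By \eqref{fubini}, $\forall^\mu j\,\forall^\kappa i\ x[\mu,j][\kappa,i]\in C$. As $C$ is closed, $\forall^\mu j\ x[\mu,j]\in C$. So $x\in C'$.

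For the last assertion, apply twice the inclusion $V\cap\overline A\subseteq\overline{V\cap A}$, which holds for open $V$ in any space.
\end{proof}

Let $B$ be the algebra of clopen subsets of $X$. It is complete, since by Lemma \ref{ED} the closure of a union of clopen sets is their supremum. It has size at most $2^\lambda$, and its antichains have size at most $\lambda$. Take $h:\PP(I)\to B$ as in Fact \ref{exist}, and let $F=h^{-1}(1)$. For $x\in X$ let
\[ D_x=\{A\subseteq I:x\in h(A)\}. \]
This is an ultrafilter containing $F$. The ultrafilter of Theorem \ref{A} is
\[ D=D_\emptyset. \]

\begin{proof}[Proof of Theorem \ref{A}(a)]
Let $\mathcal A\subseteq D$ have size $<\kappa_0$. Then $c=\bigcap_{A\in\mathcal A}h(A)$ is clopen and contains the point $\emptyset$. Choose $Z$ with $h(Z)=c$. Then $Z\in D$, and $Z\setminus A$ is $F$-null for all $A\in\mathcal A$. Now apply Lemma \ref{anch}.
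\end{proof}

\section{Omitted types}

Fix $\kappa\in S$, and write $U_i=D_{\{(\kappa,i)\}}$ for $i<\kappa$. Since each $h(A)$ is clopen,
\begin{equation}\label{sum}
A\in D\iff\forall^\kappa i\ \ A\in U_i .
\end{equation}
The sets $\{x\in X:(\kappa,i)\in x\}$, for $i<\kappa$, are clopen and pairwise disjoint. By Lemma \ref{lift}(a) they have pairwise disjoint preimages under $h$. So there is $\pi:I\to\kappa$ with
\begin{equation}\label{pi}
\pi^{-1}\{i\}\in U_i\qquad(i<\kappa).
\end{equation}
Fix also functions $g_\xi:\kappa\to\kappa$ $(\xi<2^\kappa)$ that are pairwise distinct modulo $E_\kappa$. For instance, let $g_\xi(i)$ code the intersection of $i$ with the $\xi$th subset of $\kappa$. Variables below may denote finite tuples.

\begin{prop}\label{eq}
$D$ is not $\kappa^{++}$-good for equality.
\end{prop}

\begin{proof}
The functions $g_\xi\circ\pi$ $(\xi<\kappa^+)$ are pairwise distinct modulo $D$, by \eqref{sum} and \eqref{pi}. Given $Y_\xi\in D$, choose $i_\xi$ with $Y_\xi\in U_{i_\xi}$. There are $\xi\ne\eta$ with $i_\xi=i_\eta=i$ and $g_\xi(i)=g_\eta(i)$. The two functions agree on $Y_\xi\cap Y_\eta\cap\pi^{-1}\{i\}$, which is in $U_i$ and so is nonempty.
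\end{proof}

\begin{prop}\label{IP}
If $\Th(M)$ has the independence property, then $M^I/D$ is not $\chi(\kappa)^+$-saturated.
\end{prop}

\begin{proof}
Let $\varphi(z,y)$ have the independence property, and let $\chi=\chi(\kappa)\le2^\kappa$. By Lemma \ref{lift}(b) there are functions $a_j$ $(j<\kappa)$ on $I$ such that for all disjoint finite $u,v\subseteq\kappa$,
\begin{equation}\label{indep}
\Big\{t: M\models\exists z\,\Big(\bigwedge_{j\in u}\varphi(z,a_j(t))\wedge\bigwedge_{j\in v}\neg\varphi(z,a_j(t))\Big)\Big\}\in F.
\end{equation}
For $\xi<\chi$ put $b_\xi(t)=a_{g_\xi(\pi(t))}(t)$. Modulo $U_i$ we have $b_\xi=a_{g_\xi(i)}$. For finitely many $\xi$, the values $g_\xi(i)$ are distinct for almost all $i$. Hence, by \eqref{sum}, for every $J\subseteq\chi$ the set
\[ p_J(z)=\{\varphi(z,b_\xi/D):\xi\in J\}\cup\{\neg\varphi(z,b_\xi/D):\xi\in\chi\setminus J\} \]
is finitely satisfiable in $M^I/D$.

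For a function $z$ on $I$ with values in $M$ (or in the appropriate finite power) let
\[ R_z=\{(i,j)\in\kappa\times\kappa:\{t:M\models\varphi(z(t),a_j(t))\}\in U_i\}. \]
By \eqref{sum}, $\varphi(z/D,b_\xi/D)$ holds if and only if $\forall^\kappa i\ (i,g_\xi(i))\in R_z$. So $R_z$ determines which $p_J$ is realized by $z/D$. Thus at most $2^\kappa$ of the $2^\chi$ types $p_J$ are realized.
\end{proof}

The next argument is a short form of the construction of a $(\kappa^+,\kappa^+)$-cut in \cite{MS15}.

\begin{prop}\label{SOP}
Let $\prec$ be a definable strict partial order in $M$ with arbitrarily long finite chains. Then in $M^I/D$ there are $l_\alpha,r_\alpha$ $(\alpha<\kappa^+)$ with $l_\alpha\prec l_\beta\prec r_\beta\prec r_\alpha$ for $\alpha<\beta$, such that the type $\{l_\alpha\prec z\prec r_\alpha:\alpha<\kappa^+\}$ is omitted.
\end{prop}

\begin{proof}
We first build strict partial orders $<_i$ $(i<\kappa)$ on $\kappa^+$, contained in the usual order, such that
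\begin{enumerate}
\item[(i)] the $<_i$-predecessors of any ordinal form a chain of size $<\kappa$;
\item[(ii)] if $\alpha<\beta$, then $\forall^\kappa i\ \alpha<_i\beta$.
\end{enumerate}
Suppose the orders are defined on $\beta>0$, and fix a surjection $e:\kappa\to\beta$. By (ii) and normality, the set $A$ of those $i$ for which $\{e(\xi):\xi<i\}$ is a $<_i$-chain belongs to $E_\kappa$. For $i\in A$, let the $<_i$-predecessors of $\beta$ be the downward closure of this chain. By (i) and the regularity of $\kappa$, this is a chain of size $<\kappa$. For $i\notin A$, give $\beta$ no predecessors. Then (i) and (ii) continue to hold. By (i), every $<_i$-chain has size at most $\kappa$.

A finite forest can be represented by intervals in a finite chain, nested for comparable nodes and disjoint for incomparable ones. So for each $i$, Lemma \ref{lift}(b) gives functions $l^i_\alpha,r^i_\alpha$ $(\alpha<\kappa^+)$ such that each of the following holds on a set in $F$:
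\begin{align*}
&l^i_\alpha\prec l^i_\beta\prec r^i_\beta\prec r^i_\alpha &&\text{if }\alpha<_i\beta,\\
&r^i_\alpha\prec l^i_\beta\ \vee\ r^i_\beta\prec l^i_\alpha &&\text{if $\alpha\ne\beta$ are $<_i$-incomparable.}
\end{align*}
Put $l_\alpha(t)=l^{\pi(t)}_\alpha(t)$ and $r_\alpha(t)=r^{\pi(t)}_\alpha(t)$. By (ii), \eqref{sum} and \eqref{pi}, these are nested as required modulo $D$.

Suppose $z/D$ realizes the type. For each $\alpha$ there is $i$ such that $l^i_\alpha\prec z\prec r^i_\alpha$ holds modulo $U_i$. Some $i$ serves $\kappa^+$ many $\alpha$, and two of these are $<_i$-incomparable. Since $F\subseteq U_i$, we get $z\prec z$ modulo $U_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b),(c)]
For (b), apply the three propositions with $\kappa=\kappa_0$, together with Fact \ref{dichotomy} and $\kappa_0^+\le\chi(\kappa_0)$. For (c), apply Proposition \ref{SOP} to $(\omega,<)$ and each $\kappa\in S$.
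\end{proof}

\section{Filled cuts}

Let $\theta\le\lambda$ be regular and uncountable. Let $a_\alpha,b_\alpha:I\to\omega$ $(\alpha<\theta)$ be such that
\[ P_{\alpha\beta}=\{t:a_\alpha(t)<a_\beta(t)<b_\beta(t)<b_\alpha(t)\}\in D\qquad(\alpha<\beta<\theta). \]
We may assume $a_\alpha(t)<b_\alpha(t)$ for all $t$. For Theorem \ref{A}(d),(e) we must \emph{fill} this pre-cut, that is, find $z$ with $a_\alpha<z<b_\alpha$ modulo $D$ for all $\alpha$. Put
\[ c_{\alpha\beta}=h(P_{\alpha\beta}),\qquad Q_{\alpha\beta}=\{t:a_\alpha(t)<b_\beta(t)\text{ and }a_\beta(t)<b_\alpha(t)\}. \]
Each $c_{\alpha\beta}$ is a clopen neighbourhood of $\emptyset$ contained in $h(Q_{\alpha\beta})$.

\begin{lemma}\label{fill}
Suppose $H\subseteq\theta$ is unbounded and $O_\alpha$ $(\alpha\in H)$ are open neighbourhoods of $\emptyset$ with $O_\alpha\cap O_\beta\subseteq h(Q_{\alpha\beta})$ for distinct $\alpha,\beta\in H$. Then the pre-cut is filled.
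\end{lemma}

\begin{proof}
Choose $A_\alpha\in D$ with $h(A_\alpha)=\overline{O_\alpha}$. By Lemma \ref{ED}, $(A_\alpha\cap A_\beta)\setminus Q_{\alpha\beta}$ is $F$-null. Since $F$ is good and regular, we can intersect the $A_\alpha$ with members of $F$ to get a point-finite family $Y_\alpha\in D$ $(\alpha\in H)$ with $Y_\alpha\cap Y_\beta\subseteq Q_{\alpha\beta}$. Let $z(t)=\max\{a_\alpha(t):\alpha\in H,\ t\in Y_\alpha\}$, with $\max\emptyset=0$. Then $a_\alpha\le z<b_\alpha$ on $Y_\alpha$. As $H$ is unbounded, $z$ fills the pre-cut.
\end{proof}

For an ordinal $\eta$ let $L_\eta=\{x\in X:\dom x\subseteq\eta+1\}$, so $|L_\eta|\le|\eta|+\aleph_0$. Write $x_{\le\eta}$ and $x_{>\eta}$ for the restrictions of $x$ to the cardinals $\le\eta$ and $>\eta$.

\begin{proof}[Proof of Theorem \ref{A}(d)]
Let $\theta$ be weakly compact. Note that $S\cap\theta$ may be unbounded in $\theta$.

\emph{Step 1: thinning.} For $\delta\le\beta<\theta$ let
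\[ R^\delta_\beta=\{(\alpha,x)\in\delta\times L_\delta:x\in c_{\alpha\beta}\}. \]
The pairs $(\delta,R^\delta_\beta)$, ordered by restriction, form a tree of height $\theta$. Its levels have size $<\theta$, since $\theta$ is inaccessible. The union of a cofinal branch is a set $R$ such that for every $\delta<\theta$ there is $\beta\in[\delta,\theta)$ with $R^\delta_\beta=R\cap(\delta\times L_\delta)$.

Choose $\alpha_\eta$ $(\eta<\theta)$ recursively. Take $\delta\in[\eta,\theta)$ above all earlier $\alpha_\xi$, and let $\alpha_\eta$ be such a $\beta$ for this $\delta$. Put $C_{\xi\eta}=c_{\alpha_\xi\alpha_\eta}$ and $d_\xi=\{x:(\alpha_\xi,x)\in R\}$. Then $(\alpha_\eta)$ is increasing and
\begin{equation}\label{endhom}
C_{\xi\eta}\cap L_\eta=d_\xi\cap L_\eta\qquad(\xi<\eta<\theta).
\end{equation}

\emph{Step 2: two families of neighbourhoods.} Define
\begin{align*}
V_\xi&=\{x\in X:\ x_{\le\eta}\in d_\xi\text{ whenever }\xi<\eta<\theta\},\\
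W_\eta&=\{x\in X:\ y\cup x_{>\eta}\in C_{\xi\eta}\text{ whenever }\xi<\eta\text{ and }y\in C_{\xi\eta}\cap L_\eta\}.
\end{align*}
Both sets contain the point $\emptyset$. We check that they are open.

Let $x\in V_\xi$ and $\kappa\in S\setminus\dom x$. If $\eta<\kappa$, then $x[\kappa,i]_{\le\eta}=x_{\le\eta}$. If $\eta\ge\kappa$, then $x[\kappa,i]_{\le\eta}=y[\kappa,i]$ with $y=x_{\le\eta}$. As $\eta$ ranges over the ordinals $\ge\kappa$ in $(\xi,\theta)$, only finitely many such $y$ occur. For each of them fix one corresponding $\eta$. By \eqref{endhom}, $y$ lies in the open set $C_{\xi\eta}$. So for $E_\kappa$-almost all $i$ we have $y[\kappa,i]\in C_{\xi\eta}\cap L_\eta\subseteq d_\xi$. Hence $\forall^\kappa i\ x[\kappa,i]\in V_\xi$.

Let $x\in W_\eta$ and $\kappa\in S\setminus\dom x$. If $\kappa\le\eta$, then $x[\kappa,i]_{>\eta}=x_{>\eta}$, so $x[\kappa,i]\in W_\eta$. Suppose $\kappa>\eta$. The definition of $W_\eta$ has at most $|\eta|+\aleph_0<\kappa$ requirements. Each holds of $x[\kappa,i]$ for almost all $i$, because $C_{\xi\eta}$ is open. By $\kappa$-completeness, $\forall^\kappa i\ x[\kappa,i]\in W_\eta$.

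\emph{Step 3.} Let $\xi<\eta$ and $x\in V_\xi\cap W_\eta$. By \eqref{endhom}, $y=x_{\le\eta}$ is in $C_{\xi\eta}\cap L_\eta$. Hence $x=y\cup x_{>\eta}\in C_{\xi\eta}$. So Lemma \ref{fill} applies with $H=\{\alpha_\xi:\xi<\theta\}$ and $O_{\alpha_\xi}=V_\xi\cap W_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(e)]
We adapt the argument of \cite[Theorem 2.11]{GS}. By (d) we may assume $\theta\notin S$. Let $\eta=\sup(S\cap\mu)$ and $L=L_\eta$. Then $2^{|L|}<\mu$, and every member of $S$ above $\eta$ is above $\theta$.

Take a $\mu$-complete ultrafilter on $\theta$ containing all final segments. For each $\alpha$, the set $c_{\alpha\beta}\cap L$ has a constant value $d_\alpha$ for almost all $\beta$. There are an unbounded $H\subseteq\theta$ and a set $d$ with $d_\alpha=d$ for all $\alpha\in H$. Let $O$ be the set of $x\in X$ such that
\[ x_{\le\eta}\in d,\quad\text{and}\quad y\cup x_{>\eta}\in c_{\alpha\beta}\ \text{ whenever $\alpha<\beta<\theta$ and $y\in c_{\alpha\beta}\cap L$}. \]
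The first condition defines an open set, because $d$ is the trace on $L$ of an open set. The second does too, as for $W_\eta$ above: it consists of $\theta$ requirements that involve only coordinates $\kappa>\theta$. Also $\emptyset\in O$.

Given $\alpha,\alpha'\in H$, choose $\beta$ above both with $c_{\alpha\beta}\cap L=c_{\alpha'\beta}\cap L=d$. Then $O\subseteq c_{\alpha\beta}\cap c_{\alpha'\beta}\subseteq h(Q_{\alpha\alpha'})$. Apply Lemma \ref{fill} with $O_\alpha=O$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Strongly compact cardinals}

We prove Theorem \ref{B}. The idea of making successive pairs of elements indistinguishable comes from the construction in \cite{MS14} of a filter no extension of which saturates the random graph. We carry it out $\kappa$-completely.

Let $\mathbb P$ be the set of partial functions $\kappa^+\to\kappa$ of size $<\kappa$, ordered by reverse inclusion, and now let $B$ be its Boolean completion. The poset is $\kappa$-closed and has size $\kappa^+$. It has the $\kappa^+$-chain condition, since $\kappa^{<\kappa}=\kappa$. So $|B|\le2^\kappa$. Write $[\alpha\mapsto i]$ for the condition $\{(\alpha,i)\}$.

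Call $b\in B$ \emph{$\delta$-based} if both $b$ and its complement are joins of conditions with domain contained in $\delta$. By the chain condition, any $\kappa$ elements of $B$ are $\delta$-based for a common limit ordinal $\delta<\kappa^+$. A condition with domain contained in $\delta$ can be extended, keeping its domain in $\delta$, so as to decide fewer than $\kappa$ given $\delta$-based elements.

Let $G\subseteq B$ consist of the elements
\[ d_{\alpha\beta}=\bigvee_{i\ne j}[\alpha\mapsto i]\wedge[\beta\mapsto j],\qquad
e(\delta,\bar b)=\bigvee_{i,j}[\delta\mapsto i]\wedge[\delta+1\mapsto j]\wedge(b_i\leftrightarrow b_j). \]
Here $\alpha<\beta<\kappa^+$, $\delta<\kappa^+$ is a limit ordinal, and $\bar b=(b_i)_{i<\kappa}$ is a sequence of $\delta$-based elements.

\begin{lemma}\label{G}
There is a $\kappa$-complete ultrafilter $U$ on $B$ containing $G$.
\end{lemma}

\begin{proof}
Let $G_0\subseteq G$ have size at most $\nu$, where $\aleph_0\le\nu<\kappa$. We first find a condition below all members of $G_0$. Fix a presentation of each member, and let $\Delta$ be the set of the ordinals $\alpha,\beta,\delta,\delta+1$ that occur. We go through $\Delta$ in increasing order, building a condition that is injective on $\Delta$ and taking unions at limits. When we reach an ordinal that has not yet been treated, the domain constructed so far lies below it.

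Suppose we reach a $\delta$ for which some $e(\delta,\bar b)$ occurs. Extend the condition within $\delta$ to decide $b_i$ for all such $\bar b$ and all $i<(2^\nu)^+$. There are at most $2^\nu$ patterns of decisions. So we can find $i\ne j$ below $(2^\nu)^+$, not yet used as values on $\Delta$, such that $b_i$ and $b_j$ are decided alike for every such $\bar b$. Send $\delta$ to $i$ and $\delta+1$ to $j$. At any other untreated ordinal of $\Delta$, assign a value not yet used on $\Delta$. The resulting condition lies below all members of $G_0$.

For each $w\in[B]^{<\kappa}$ choose a condition $p_w$ that lies below all members of $w\cap G$ and decides all members of $w$. Fix a fine $\kappa$-complete ultrafilter on $[B]^{<\kappa}$, and let $U=\{b:p_w\le b\text{ for almost all }w\}$. Then $U$ is an ultrafilter containing $G$ and closed under meets of size $<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
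Take $h:\PP(I)\to B$ as in Fact \ref{exist}. Put $F=h^{-1}(1)$ and $D=h^{-1}[U]$. Then $D$ is $\kappa$-anchored. By Lemma \ref{lift}(a) there are $f_\alpha:I\to\kappa$ $(\alpha<\kappa^+)$ with $h(f_\alpha^{-1}\{i\})\ge[\alpha\mapsto i]$ for all $i$.

Let $\varphi$ have the independence property, take $a_j$ $(j<\kappa)$ satisfying \eqref{indep}, and put $x_\alpha(t)=a_{f_\alpha(t)}(t)$. Consider
\[ p(z)=\{\varphi(z,x_\delta/D)\wedge\neg\varphi(z,x_{\delta+1}/D):\delta<\kappa^+\text{ a limit ordinal}\}. \]
Take a finite part of $p$, with set of indices $\Delta$, and let $A$ be the set of $t$ at which it is satisfiable. By \eqref{indep}, $h(A)$ lies above every injective condition with domain $\Delta$. The join of these conditions is $\bigwedge\{d_{\alpha\beta}:\alpha<\beta\text{ in }\Delta\}\in U$. So $A\in D$, and $p$ is finitely satisfiable.

Given a function $z$ on $I$, put $b_i=h(\{t:M\models\varphi(z(t),a_i(t))\})$. Choose a limit $\delta$ such that all $b_i$ are $\delta$-based. Then
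\[ e(\delta,\bar b)\le h\big(\{t:M\models\varphi(z(t),x_\delta(t))\leftrightarrow\varphi(z(t),x_{\delta+1}(t))\}\big). \]
Since $e(\delta,\bar b)\in U$, the element $z/D$ does not realize $p$.
\end{proof}

\section{The converse}

Let $D$, $\sigma$, $\theta$ be as in Theorem \ref{C}, and let $F$ witness that $D$ is $\sigma$-anchored.

\begin{lemma}\label{avoid}
Let $\beta<\theta$, and let $W_\alpha\notin D$ $(\alpha<\beta)$ be subsets of $I$ with pairwise $F$-null intersections. Then there is $Y\in D$ such that every $Y\cap W_\alpha$ is $F$-null.
\end{lemma}

\begin{proof}
By Lemma \ref{lift}(a) we may assume that the $W_\alpha$ are pairwise disjoint. Write $W_J=\bigcup_{\alpha\in J}W_\alpha$ for $J\subseteq\beta$. If the union of all the $W_\alpha$ is not in $D$, take its complement for $Y$.

Otherwise $E=\{J\subseteq\beta:W_J\in D\}$ is a nonprincipal ultrafilter on $\beta$. Let $\mu$ be its completeness, that is, the least cardinal such that $\beta=\bigcup_{j<\mu}J_j$ for some sets $J_j\notin E$. Then $\mu$ is $\aleph_0$ or measurable, and $\mu\le|\beta|<\theta$. By hypothesis, $\mu<\sigma$. The $\mu$ sets $I\setminus W_{J_j}$ belong to $D$. Hence there is $Y\in D$ such that every $Y\cap W_{J_j}$ is $F$-null. This $Y$ is as required.
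\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $x_\alpha$ $(\alpha<\theta)$ be pairwise distinct modulo $D$, and put $N_{\alpha\beta}=\{t:x_\alpha(t)=x_\beta(t)\}$. We choose $Z_\beta\in D$ by recursion on $\beta<\theta$ so that
\begin{equation}\label{ind}
Z_\alpha\cap Z_\beta\cap N_{\alpha\beta}\text{ is $F$-null for all }\alpha<\beta.
\end{equation}
At stage $\beta$ let $W_\alpha=Z_\alpha\cap N_{\alpha\beta}$ for $\alpha<\beta$. These sets are not in $D$. For $\alpha<\alpha'<\beta$, transitivity of equality gives
\[ W_\alpha\cap W_{\alpha'}\subseteq Z_\alpha\cap Z_{\alpha'}\cap N_{\alpha\alpha'}, \]
which is $F$-null by the induction hypothesis. So Lemma \ref{avoid} provides $Z_\beta$.

By \eqref{ind} and the goodness of $F$, there are $Z'_\alpha\in F$ such that $Z'_\alpha\cap Z'_\beta$ is disjoint from $Z_\alpha\cap Z_\beta\cap N_{\alpha\beta}$ for all $\alpha<\beta$. The sets $Y_\alpha=Z_\alpha\cap Z'_\alpha$ witness $\theta^+$-goodness for equality.

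Now let $M$ be a model of the theory of the random graph. We recall the standard deduction of saturation. Consider a nonalgebraic $1$-type over at most $\theta$ distinct elements $x_\alpha/D$ of $M^I/D$. By quantifier elimination, it says that $z$ differs from each $x_\alpha/D$ and prescribes to which of them $z$ is adjacent. Take $Y_\alpha$ as above; the same proof applies to fewer than $\theta$ functions. By regularity we may shrink the $Y_\alpha$ to a point-finite family. For each $t$, the vertices $x_\alpha(t)$ with $t\in Y_\alpha$ are finitely many and distinct. Choose $z(t)$ different from all of them and with the prescribed adjacencies. Then $z/D$ realizes the type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
In each part, the ultrafilter is provided by Theorem \ref{A} with $S=\{\kappa\}$, taking $\lambda=\chi(\kappa)$ in (1) and (2). For the converses in (1) and (3), apply Theorem \ref{C} with $\sigma=\aleph_1$ and $\theta=\lambda$. In (2), Theorem \ref{C} gives a measurable $\mu$ with $\kappa\le\mu<\chi(\kappa)\le2^\kappa$. Since $\mu$ is a strong limit cardinal, $\mu=\kappa$.
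\end{proof}

\end{document}
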